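# Optimal Quantum Speed Limits for Trajectories with Jumps, Diffusion and Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum speed limits usually constrain the ensemble-averaged state. The conditional quantum Fisher information (CQFI) has recently provided a limit for single trajectories, but only for their smooth motion between jumps. Later bounds on the probability of fast trajectories apply to diffusive records and are not tight. Here we derive optimal speed limits for entire trajectories, valid for any continuous monitoring scheme, detection efficiency and feedback law. They involve two quantities accumulated along the record, a CQFI length and an activity. We characterize the distributions of states that can be prepared within given budgets of both, and obtain in closed form the largest probability of covering a given Bures angle. We also find the exact optimum for diffusive records with limited noise, and the smallest mean length and mean passage time. Explicit protocols show that these limits cannot be improved. A driven thermal qubit illustrates the results.

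## I. Introduction

The quantum Fisher information (QFI) measures how quickly a state becomes distinguishable from its past. It extends the Mandelstam–Tamm quantum speed limit (QSL) [1] to open systems [2] and to observables [3]. Related bounds separate coherent from dissipative motion [4,5], or use the dynamical activity to constrain the statistics of a record [6].

In classical stochastic thermodynamics, the stochastic Fisher information assigns a length and an action to each realization [7], and the resulting inequalities have been observed experimentally [8]. Melo *et al.* [9] brought this approach to quantum systems through the conditional quantum Fisher information (CQFI). Their trajectory-level QSL bounds the rate of change of an observable by the Fubini–Study speed of the conditioned state. It therefore concerns the differentiable parts of a trajectory. A jump moves the state without adding to the integrated speed, and a diffusive path has infinite length.

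García-Pintos and del Campo [10] had shown that diffusive trajectories can outrun the ensemble QSL. Kobayashi [11] recently bounded the probability of this event at a fixed time, including feedback, through Cantelli and exponential inequalities. In amplitude amplification, Fang and Heunen [12] found a weak-measurement schedule that lowers the expected cost to a fraction $(\pi+2)/2\pi$ of the unitary one. To our knowledge, the optimal limit for general monitored dynamics has not been determined.

Two difficulties stand in the way. A measurement can carry a rare trajectory across the whole state space, so the limit must be probabilistic. In addition, feedback allows each trajectory to spend its resources at different times and in a different order, so the ensemble does not obey a closed equation.

We overcome both and obtain three sets of results. First, we characterize the distributions of conditioned states that can be prepared with a given length and activity. This yields the largest possible probability of covering a given Bures angle, jumps and diffusion included.

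Second, we solve the same first-passage problem for diffusive records with a limited amount of measurement noise. The method also strictly improves both state-independent bounds of Ref. [11] under that work's own assumptions.

Third, we find the optimal trade-off between mean length and mean activity, and the optimal limits on the passage time. Without activity, the Mandelstam–Tamm bound holds on average up to the angle $\pi/4$ and can be beaten at every larger angle.

Our use of stopping times follows the martingale approach to classical [13] and quantum [14] thermodynamics, which has also been applied to resource theories [15].

Sec. II adapts the CQFI to general monitoring, and Sec. III defines the geometric quantities. Sec. IV states the speed limits and applies them to a thermal qubit. We conclude in Sec. V. The derivations are given in the appendices.

## II. Conditional Quantum Fisher Information of a Monitored System

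Consider a finite-dimensional system prepared in a state $\rho_0$, and set $\hbar=1$. The state conditioned on the measurement record obeys [16]

$$d\rho_t=\mathcal L_t[\rho_t]\,dt+dM_t,\qquad \mathcal L_t[\rho]=-i[H,\rho]+\sum_k\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big).\tag{1}$$

The operators $H$ and $L_k$ may depend on time and on the earlier record. We assume that $\mathcal L_t$ is bounded on bounded time intervals, uniformly in the record.

The innovation $M_t$ is a right-continuous martingale. Photodetection contributes compensated counts to it, homodyne and heterodyne detection contribute Wiener integrals, and unobserved channels contribute nothing. We write $\mathbb E$ for the average over records, $\langle K\rangle=\mathrm{Tr}(\rho_tK)$, and $\Delta K$ for the standard deviation of $K$ in $\rho_t$.

### A. Conditioning on the record

For a state $\rho$ with symmetric logarithmic derivative (SLD) $S$, Ref. [9] defines the CQFI of an outcome $\Pi$ as $\mathrm{Tr}(\Pi S\rho S)/\mathrm{Tr}(\Pi\rho)$. We apply this definition to the joint state of the system and the record up to time $t$, with the stored record held fixed while the system evolves. The joint SLD is block diagonal, so the CQFI of a record is

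$$f_t=\mathrm{Tr}(\rho_tS_t^2),\tag{2}$$

where $\mathcal L_t[\rho_t]=\frac12\{S_t,\rho_t\}$.

Let $\bar S_t$ and $\mathcal F_Q$ be the SLD and QFI of the ensemble state $\mathbb E\rho_t$. Since $\mathbb E\,\mathrm{Tr}(\bar S_t\mathcal L_t[\rho_t])=\mathcal F_Q$, expanding the square gives

$$\mathbb E f_t=\mathcal F_Q+\mathbb E\big\langle(S_t-\bar S_t)^2\big\rangle .\tag{3}$$

The last term accounts for motion that cancels in the ensemble, such as that of trajectories in a steady state.

### B. States of arbitrary rank

For a pure conditioned state the SLD generally does not exist, because the dissipator populates the kernel of $\rho_t$. We therefore allow any decomposition

$$\mathcal L_t[\rho_t]=\tfrac12\{S_t,\rho_t\}+\kappa_t(\sigma_t-\rho_t),\tag{4}$$

with $S_t$ Hermitian, $\kappa_t\ge0$ and $\sigma_t$ a state, and keep the definition (2). Three choices are useful (cf. Appendix A):

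1. If $\rho_t$ is invertible, one can take $\kappa_t=0$.
2. One can always take the jump rate, $\kappa_t=\sum_k\langle L_k^\dagger L_k\rangle$. For pure states, $f_t$ is then the Fubini–Study quantity that enters the QSL of Ref. [9].
3. One can always take $\kappa_t=\sum_k(\langle L_k^\dagger L_k\rangle-|\langle L_k\rangle|^2)$, which is unaffected by a local oscillator.

Our results hold for every choice made from the earlier record, provided that $\sqrt{f_t}$ and $\kappa_t$ are locally integrable.

## III. Stochastic Geometry with respect to Time

### A. Length and activity

With the speed $v_t=\frac12\sqrt{f_t}$, we define the stochastic length, as in Ref. [9], and the activity,

$$\ell_t=\int_0^tv_s\,ds,\qquad a_t=\int_0^t\kappa_s\,ds.\tag{5}$$

Both are continuous, even when the state jumps.

The trace of Eq. (4) gives $\langle S_t\rangle=0$. For a Hermitian $K$ with largest eigenvalue $k_{\max}$, the Cauchy–Schwarz inequality then yields

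$$\mathrm{Tr}(K\mathcal L_t[\rho_t])\le2v_t\,\Delta K+\kappa_t\big(k_{\max}-\langle K\rangle\big).\tag{6}$$

The first term is the speed limit of Refs. [3,9]. Equation (6) controls only the drift, and our task is to include the innovation.

### B. Angles and noise

Any observable can be shifted and rescaled so that $0\le O\le\mathbb I$. We set

$$X_t=\langle O\rangle=\sin^2\theta_t,\qquad \tau_\Theta=\inf\{t:\theta_t\ge\Theta\},\qquad h=\sin^2\Theta,\tag{7}$$

with all angles in $[0,\pi/2]$. If $\rho_0$ is pure and $O=\mathbb I-\rho_0$, then $\theta_t$ is the Bures angle from the initial state.

Write $dX_t=\beta_t\,dt+dm_t$, with $m_t=\mathrm{Tr}(OM_t)$. Since $(\Delta O)^2\le X_t(1-X_t)$, Eq. (6) gives

$$\beta_t\le2v_t\sqrt{X_t(1-X_t)}+\kappa_t(1-X_t).\tag{8}$$

Our results on $\theta_t$ use only Eq. (8). They therefore hold for any non-negative rates that satisfy it, whether or not these come from Eq. (4). For example, if all $L_k$ commute with $O$, one may take $v_t=\Delta H$ and $\kappa_t=0$.

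For diffusive records, $X_t$ is continuous. We call $q_t=\int_0^t\dot q_s\,ds$, with $\dot q_s\ge0$, an accumulated noise if the quadratic variation of $X$ satisfies

$$d[X]_t\le4X_t(1-X_t)\,dq_t.\tag{9}$$

If $dM_t=\sum_j\frac12\{S^{(j)},\rho_t\}\,dW_j$ with independent Wiener processes, the Cauchy–Schwarz inequality allows $\dot q=\frac14\sum_j\langle (S^{(j)})^2\rangle$. Thus the noise is also a Fisher information. For one Hermitian measurement operator $L$ it gives $\dot q=(\Delta L)^2$, which is the diffusivity of Ref. [10] up to normalization.

## IV. Optimal Quantum Speed Limits on the Trajectory Level

### A. Reachable states

Let $\mathcal B(\rho,\rho')=\arccos\|\sqrt\rho\sqrt{\rho'}\|_1$ be the Bures angle. Let $\tau$ be an almost surely finite stopping time, that is, a time chosen from the record observed so far. *If $\ell_\tau\le\lambda$ and $a_\tau\le A$ almost surely, there is a state $\sigma$ such that*

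$$\mathcal B\big(e^{-A}\rho_0+(1-e^{-A})\sigma,\ \mathbb E\rho_\tau\big)\le\lambda\tag{10}$$

(cf. Appendix B). For unmonitored dynamics with $A=0$, this reduces to the QSL of Ref. [2].

Equation (10) is also sufficient. *Let $\nu$ be any distribution of states whose mean satisfies Eq. (10) in place of $\mathbb E\rho_\tau$. If both arguments of $\mathcal B$ are invertible, some monitored dynamics prepares $\nu$ within the budgets $(\lambda,A)$.* Without invertibility, $\nu$ can be prepared up to total-variation error $\epsilon$ with budgets $(\lambda,A+\epsilon)$, for every $\epsilon>0$ (cf. Appendix E).

### B. First-passage probability

Define

$$\vartheta=\lambda+\arccos\big(e^{-A/2}\cos\theta_0\big).\tag{11}$$

This is the angle reached deterministically by spending first all the activity and then all the length. *For every larger angle, $\vartheta<\Theta\le\pi/2$,*

$$\boxed{\ \Pr\big[\tau_\Theta<\infty,\ \ell_{\tau_\Theta}\le\lambda,\ a_{\tau_\Theta}\le A\big]\le\frac{\sin^2\vartheta}{\sin^2\Theta}\ }\tag{12}$$

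*and a monitored qubit attains equality for all such $\theta_0,\lambda,A,\Theta$* (cf. Appendices B and E). The budgets here are part of the event, so other trajectories may exceed them.

This is our central result. On a smooth stretch of a trajectory, Ref. [9] implies that the angle gained is at most the length. Equation (12) is the corresponding statement for the whole trajectory. Its attainability shows that no pathwise version exists, since any positive budget allows any angle with some probability.

For $A=0$, equality is reached with pure states by a Rabi pulse followed by a nondemolition readout, with $v_t=\Delta H$.

### C. Diffusive records

When the noise is also limited, the optimum is set by the diffusion

$$d\hat Y_u=-\cot(2\hat Y_u)\,du+dW_u,\qquad \hat Y_0=\vartheta .\tag{13}$$

Let $P_\Theta(\vartheta,Q)$ be the probability that $\hat Y$ reaches $\Theta$ before $0$, and does so by $u=Q$. *For diffusive records and $\vartheta<\Theta<\pi/2$,*

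$$\begin{aligned}\Pr\big[\tau_\Theta<\infty,\ \ell_{\tau_\Theta}\le\lambda,\ a_{\tau_\Theta}\le A,\ q_{\tau_\Theta}\le Q\big]&\le P_\Theta(\vartheta,Q)\\&\le\sqrt{\frac{\sin2\vartheta}{\sin2\Theta}}\ \mathrm{erfc}\frac{\Theta-\vartheta}{\sqrt{2Q}},\end{aligned}\tag{14}$$

*and the first inequality is attained for all values of the budgets* (cf. Appendices C and E). The optimal law is given by

$$\int_0^\infty e^{-sQ}\,d_QP_\Theta(\vartheta,Q)=\frac{\Psi_s(\sin^2\vartheta)}{\Psi_s(\sin^2\Theta)},\qquad \Psi_s(x)=x\,{}_2F_1(\alpha_+,\alpha_-;2;x),\tag{15}$$

where $s>0$ and $\alpha_\pm=(1\pm\sqrt{1-2s})/2$. As $Q\to\infty$ it tends to the right-hand side of Eq. (12). As $Q\to0$ it vanishes, which restores the deterministic QSL.

We can now compare with Ref. [11]. That work takes $X_0=0$, assumes $\beta_t\le\beta_{\max}$ and $d[X]_t\le D\,dt$, and considers a threshold $h>\beta_{\max}T$ set by the ensemble QSL. With $\chi=(h-\beta_{\max}T)^2/DT$, it bounds $\Pr[X_T\ge h]$ by the last expression below. Under the same assumptions, the time change used for Eq. (14) gives

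$$\Pr[X_T\ge h]\le\Pr[\tau_\Theta\le T]\le\mathrm{erfc}\sqrt{\chi/2}<\min\Big\{\frac1{1+\chi},\,e^{-\chi/2}\Big\}.\tag{16}$$

Equation (14) improves the exponent as well. For a Hermitian $L$ of spectral width $r_L$, the general estimate of Ref. [11] is $D=r_L^2/4$. At fixed $\Theta$ and $T\to0$, the exponent $\chi/2$ is then asymptotic to $2\sin^4\Theta/(r_L^2T)$.

In Eq. (14) we can take $Q=r_L^2T/4$, while $\vartheta\to0$ by Appendix A. The exponent becomes $2\Theta^2/(r_L^2T)$. It is larger by the factor $\Theta^2/\sin^4\Theta$, which equals $\pi^2/4$ at $\Theta=\pi/4$ and diverges at small angles.

### D. Mean length and passage time

Resources may also be limited only on average. Define

$$G(x)=\begin{cases}\arcsin\sqrt x,&0\le x\le\frac12,\\[2pt] \frac\pi4+x-\frac12,&x\ge\frac12.\end{cases}\tag{17}$$

*Every almost surely finite stopping time satisfies*

$$\mathbb E\,G(X_\tau)\le\mathbb E\ell_\tau+G\big(X_0+\mathbb Ea_\tau\big)\tag{18}$$

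(cf. Appendix D). Reaching $\Theta$ from $\theta_0=0$ thus requires $\mathbb E\ell\ge G(h)-G(\mathbb Ea)$. This is attained for every $\mathbb Ea\in[0,h]$.

Without activity, the least mean length is $\Theta$ for $\Theta\le\pi/4$, and $\pi/4-\frac12\cos2\Theta<\Theta$ beyond. At $\Theta=\pi/2$ it equals $(\pi+2)/4$. This endpoint value, and the idea of holding the state near $\pi/4$ by weak measurements, appear in Ref. [12]. Equation (18) adds the optimum for every angle and activity, over all monitored dynamics.

Finally, suppose that $\theta_0=0$, $v_t\le\Omega$ and $\kappa_t\le\Gamma$, with $\Omega>0$. Let

$$b(x)=2\Omega\sqrt{x(1-x)}+\Gamma(1-x),\qquad b^*(x)=\max_{0\le x'\le x}b(x').\tag{19}$$

*Reaching $\Theta$ by time $T$ with probability $p\in(0,1)$ requires*

$$T\ge\int_0^{ph}\frac{dx}{b(x)}=\frac{4\Omega\Theta_p-2\Gamma\ln\big(\cos\Theta_p+\frac{2\Omega}{\Gamma}\sin\Theta_p\big)}{4\Omega^2+\Gamma^2},\tag{20}$$

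*where $\sin\Theta_p=\sqrt p\,\sin\Theta$. The mean passage time obeys*

$$\mathbb E\tau_\Theta\ge\int_0^h\frac{dx}{b^*(x)}.\tag{21}$$

For $\Gamma=0$, Eq. (20) reads $T\ge\Theta_p/\Omega$. It can be approached arbitrarily closely for every $\Gamma$, and Eq. (21) is attained (cf. Appendices D and E).

### Example: Thermal qubit under arbitrary monitoring

Consider the model of Ref. [9], with $H=\varepsilon\sigma_x$ and $L_\pm=\sqrt{\Gamma_\pm}\,\sigma_\pm$. The rates are $\Gamma_+=\Gamma_0\bar n$ and $\Gamma_-=\Gamma_0(\bar n+1)$, where $\bar n$ is the thermal occupation. We start in the ground state and let $O$ project on the excited state. Then

$$\beta_t=\varepsilon\langle\sigma_y\rangle+\Gamma_+(1-X_t)-\Gamma_-X_t.\tag{22}$$

Since $|\langle\sigma_y\rangle|\le2\sqrt{X_t(1-X_t)}$, Eq. (8) holds with $v_t=\varepsilon$ and $\kappa_t=\Gamma_+$. Equations (20) and (21) therefore apply with $\Omega=\varepsilon$ and $\Gamma=\Gamma_+$. They hold for every detection scheme and any feedback on the phase of the drive.

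With the drive off and both channels photodetected, the length of Ref. [9] stays at zero. The qubit nevertheless reaches an orthogonal state by time $T$ with probability $1-e^{-\Gamma_+T}$. This saturates Eq. (12) with $\lambda=0$, $A=\Gamma_+T$ and $\Theta=\pi/2$.

For homodyne detection at zero temperature, $dm_t=-\sqrt{\Gamma_0}\,X_t\langle\sigma_\varphi\rangle\,dW_t$, where $\sigma_\varphi$ is the measured quadrature. We may take $\dot q=\Gamma_0X_t^2$, which is at most $\Gamma_0\sin^4\Theta$ before $\tau_\Theta$. For $\varepsilon T<\Theta<\pi/2$, Eqs. (12) and (14) give

$$\Pr[\tau_\Theta\le T]\le\min\left\{\frac{\sin^2\varepsilon T}{\sin^2\Theta},\ \sqrt{\frac{\sin2\varepsilon T}{\sin2\Theta}}\ \mathrm{erfc}\frac{\Theta-\varepsilon T}{\sin^2\Theta\,\sqrt{2\Gamma_0T}}\right\}.\tag{23}$$

These bounds depend only on the model parameters and require no reconstruction of trajectories.

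## V. Conclusions and outlooks

We have extended the trajectory-level QSL from smooth segments to complete monitored trajectories and found its optimal form. The CQFI length and the activity determine which distributions of states are reachable and how likely a given displacement can be. The accumulated noise fixes the optimal tail for diffusive records. Under pathwise budgets, it is best to spend the activity first, then the length, and to measure last. For mean costs at large angles, it is better to measure while driving.

Optimality here refers to the class of all monitored dynamics with the stated resources. For a prescribed generator and detector, the bounds need not be tight. Two further problems remain open: the analogue of Eq. (14) for jumps of bounded size, and the optimum when speed, activity and noise are all limited per unit time.

## Appendix A: Decomposition of the generator

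For complex numbers $c_k$, the generator is unchanged by the replacements $L_k'=L_k-c_k$ and $H'=H+\frac i2\sum_k(c_k^*L_k-c_kL_k^\dagger)$. Put

$$R=\sum_kL_k'^\dagger L_k',\qquad\kappa=\langle R\rangle,\qquad\kappa\sigma=\sum_kL_k'\rho L_k'^\dagger,$$

and $C=-i(H'-\langle H'\rangle)-\frac12(R-\langle R\rangle)$. Then

$$\mathcal L[\rho]=C\rho+\rho C^\dagger+\kappa(\sigma-\rho).$$

The block of $C\rho+\rho C^\dagger$ on $\ker\rho$ vanishes, so this operator equals $\frac12\{S,\rho\}$ for some Hermitian $S$. Moreover, $f=2\,\mathrm{Re}\,\mathrm{Tr}(SC\rho)\le2\sqrt{f\langle C^\dagger C\rangle}$, which gives

$$v\le\sqrt{\langle C^\dagger C\rangle}\le\Delta H'+\tfrac12\Delta R .$$

Choices 2 and 3 correspond to $c_k=0$ and $c_k=\langle L_k\rangle$. In both, $v$ and $\kappa$ are bounded whenever $H$ and the $L_k$ are.

For $\rho=|\psi\rangle\langle\psi|$ one has $S|\psi\rangle=2C|\psi\rangle$, so $f=4\|C\psi\|^2$. With $c_k=0$, the vector $C|\psi\rangle$ is the component of the no-jump velocity orthogonal to $|\psi\rangle$. This recovers the quantity used in Ref. [9].

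## Appendix B: Derivation of Eqs. (10) and (12)

### 1. A supermartingale linear in the state

We use test operators that solve a Riccati equation, similar to the dual functions of Hellinger-type distances [17]. It suffices to treat $0<\lambda<\pi/2$. Larger $\lambda$ is trivial, and $\lambda=0$ follows by taking a limit.

Let $B$ be Hermitian with spectrum in $(\lambda-\pi/2,\pi/2)$. For $t\le\tau$ define

$$K_t=\tan(B-\ell_t),\qquad w_t=e^{a_t-A}\le1,\qquad V_t=w_t\langle K_t\rangle+(1-w_t)k_t,$$

where $k_t$ is the largest eigenvalue of $K_t$. These processes are bounded, and

$$\dot K=-v(\mathbb I+K^2),\qquad \dot k=-v(1+k^2),\qquad \dot w=\kappa w.$$

By the product rule, $dV_t$ consists of the martingale increment $w\,\mathrm{Tr}(K\,dM)$ and the drift

$$w\Big[\mathrm{Tr}(K\mathcal L[\rho])-\kappa\big(k-\langle K\rangle\big)-v\big(1+\langle K^2\rangle\big)\Big]-(1-w)\,v\,(1+k^2).$$

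By Eq. (6) and $\langle K^2\rangle\ge(\Delta K)^2$, the bracket is at most $-v(1-\Delta K)^2\le0$. Hence $V$, stopped at $\tau$, is a bounded supermartingale, and $\mathbb EV_\tau\le V_0$.

Write $\bar\rho=\mathbb E\rho_\tau$ and $\rho_\sigma=e^{-A}\rho_0+(1-e^{-A})\sigma$. We have $V_\tau\ge\langle K_\tau\rangle\ge\langle\tan(B-\lambda)\rangle$, and $V_0=\max_\sigma\mathrm{Tr}(\rho_\sigma\tan B)$. Therefore

$$\mathrm{Tr}\big[\bar\rho\tan(B-\lambda)\big]\le\max_\sigma\mathrm{Tr}\big[\rho_\sigma\tan B\big].\tag{B1}$$

### 2. From the supermartingale to the Bures angle

Set $Z=\cos(B-\lambda)/\cos B$. Then

$$Z=\cos\lambda+\sin\lambda\,\tan B,\qquad Z^{-1}=\cos\lambda-\sin\lambda\,\tan(B-\lambda).$$

As $B$ varies, $Z$ ranges over all positive definite operators. Multiplying Eq. (B1) by $\sin\lambda$ gives

$$2\cos\lambda\le\max_\sigma\big[\mathrm{Tr}(\rho_\sigma Z)+\mathrm{Tr}(\bar\rho Z^{-1})\big]\qquad\text{for all }Z>0.\tag{B2}$$

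The bracket is continuous, convex in $Z$ and affine in $\sigma$, and the states form a compact convex set. Sion's minimax theorem [18] thus allows $\inf_Z$ and $\max_\sigma$ to be exchanged. Alberti's formula [19] states that, for any two states,

$$\inf_{Z>0}\big[\mathrm{Tr}(\rho Z)+\mathrm{Tr}(\rho'Z^{-1})\big]=2\cos\mathcal B(\rho,\rho').$$

Hence $\cos\lambda\le\max_\sigma\cos\mathcal B(\rho_\sigma,\bar\rho)$, which is Eq. (10).

### 3. First passage

Now assume only Eq. (8), and consider the auxiliary state $\mathrm{diag}(1-X_t,X_t)$. For $K=\mathrm{diag}(k_0,k_1)$ with $k_0\le k_1$, multiplying Eq. (8) by $k_1-k_0$ gives the bound (6) on the drift of $\langle K\rangle$. The operators $B$, $K_t$ and $Z$ have their eigenvalues in the same order. Thus Eq. (B2) holds for $Z=\mathrm{diag}(z_0,z_1)$ with $0<z_0\le z_1$.

With $\cos\theta_A=e^{-A/2}\cos\theta_0$ and $\sin^2\bar\theta=\mathbb EX_\tau$, it reads

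$$2\cos\lambda\le z_0\cos^2\theta_A+\frac{\cos^2\bar\theta}{z_0}+z_1\sin^2\theta_A+\frac{\sin^2\bar\theta}{z_1}.$$

If $\bar\theta>\theta_A$, let $z_0\to\cos\bar\theta/\cos\theta_A<1$ and $z_1\to\sin\bar\theta/\sin\theta_A>1$, allowing the limits $0$ and $\infty$. This gives $\cos\lambda\le\cos(\bar\theta-\theta_A)$. In all cases, therefore, $\bar\theta\le\theta_A+\lambda=\vartheta$.

Let $\zeta=\inf\{t:\ell_t>\lambda\text{ or }a_t>A\}$. By continuity of $\ell$ and $a$, the stopping time $\tau=\min(\tau_\Theta,\zeta,t)$ respects both budgets. Since $X\ge0$,

$$h\Pr[\tau_\Theta\le\min(\zeta,t)]\le\mathbb EX_\tau\le\sin^2\vartheta.$$

The event in Eq. (12) implies $\tau_\Theta\le\zeta$, so letting $t\to\infty$ proves the bound.

## Appendix C: Derivation of the diffusive limit

### 1. Comparison with a single diffusion

We use a time change and a pathwise comparison, in the spirit of Ref. [20]. Fix a small $\epsilon>0$. For $t\le\zeta$ define

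$$w_t=e^{a_t-A-\epsilon},\qquad\xi_t=1-w_t(1-X_t)=\sin^2\phi_t,\qquad Y_t=\phi_t+\lambda-\ell_t.$$

Then $Y_t\ge\phi_t\ge\theta_t$ and $\phi_t\ge\arccos e^{-\epsilon/2}>0$. The initial value $Y_0=\vartheta_\epsilon$ is Eq. (11) with $A+\epsilon$ in place of $A$, and we take $\epsilon$ small enough that $\vartheta_\epsilon<\Theta$. Let $\eta$ be the first time at which $Y=\Theta$, and stop all processes at $\min(\eta,\zeta)$.

We have $d\xi=w[dX-\kappa(1-X)dt]$ and $\xi(1-\xi)\ge w^2X(1-X)$. By Eqs. (8) and (9), the drift of $\xi$ is at most $v\sin2\phi$, and $d[\xi]\le\sin^2(2\phi)\,dq$.

Put $dN=w\,dm/\sin2\phi$, so that $d[N]\le dq$. Itô's formula gives

$$d\phi\le d\ell-\cot(2\phi)\,d[N]+dN,$$

meaning that the difference of the two sides is a non-increasing process. Since $0<2\phi\le2Y<\pi$, it follows that

$$dY\le-\cot(2Y)\,d[N]+dN.\tag{C1}$$

By the Dambis–Dubins–Schwarz theorem [21], $N_t=W_{[N]_t}$ for a Brownian motion $W$, possibly on an enlarged probability space. Let $\hat Y$ solve Eq. (13) with this $W$, starting from $\vartheta_\epsilon$, until its exit time $U$ from $(0,\Theta)$.

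While $[N]_t<U$, the difference $\delta_t=Y_t-\hat Y_{[N]_t}$ is continuous and of finite variation. It satisfies $\delta_0=0$ and

$$d\delta\le(\cot2\hat Y-\cot2Y)\,d[N].$$

The cotangent is locally Lipschitz, so Gronwall's lemma applied to $\max(\delta,0)$ gives $\delta\le0$. As $Y$ is bounded away from zero, $\hat Y$ cannot exit at $0$ during this comparison.

On the event in Eq. (14), we have $\eta\le\tau_\Theta\le\zeta$ and $[N]_\eta\le Q$. Since $Y_\eta=\Theta$, the process $\hat Y$ must have exited at $\Theta$ by $u=[N]_\eta$. The event therefore has probability at most $P_\Theta(\vartheta_\epsilon,Q)$.

### 2. The optimal law

By Itô's formula, $x_u=\sin^2\hat Y_u$ obeys the Wright–Fisher equation $dx=2\sqrt{x(1-x)}\,dW$. A power series $\sum_{n\ge1}c_nx^n$ solves $2x(1-x)\Psi''=s\Psi$ when

$$c_{n+1}=c_n\,\frac{n(n-1)+s/2}{n(n+1)}.$$

With $c_1=1$, this series is $\Psi_s$. Hence $e^{-su}\Psi_s(x_u)$ is a bounded martingale up to $U$. Since $\Psi_s(0)=0$, optional stopping gives Eq. (15).

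The transform is continuous in $\vartheta$. By the continuity theorem for Laplace transforms [22], the corresponding measures converge vaguely as $\epsilon\to0$. As $[0,Q]$ is compact, $\limsup_{\epsilon\to0}P_\Theta(\vartheta_\epsilon,Q)\le P_\Theta(\vartheta,Q)$. This proves the first inequality in Eq. (14).

For the second, the case $\vartheta=0$ is trivial. Otherwise apply Girsanov's theorem [21] on an interval $(c,\Theta)$ with $0<c<\vartheta$, where the drift is bounded. We remove the stochastic integral using Itô's formula for $-\frac12\ln\sin2\hat Y$. On paths that exit at $\Theta$, the density relative to Brownian motion is

$$\sqrt{\frac{\sin2\vartheta}{\sin2\Theta}}\,\exp\left[-\frac12\int_0^U\Big(\frac{3}{\sin^22\hat Y_u}-1\Big)du\right]\le\sqrt{\frac{\sin2\vartheta}{\sin2\Theta}}.$$

By the reflection principle, Brownian motion rises by $\Theta-\vartheta$ within time $Q$ with probability $\mathrm{erfc}[(\Theta-\vartheta)/\sqrt{2Q}]$. Letting $c\to0$ completes the proof.

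### 3. Uniform drift and noise bounds

Under the assumptions of Eq. (16), $\beta_{\max}\ge0$ because $\mathbb EX_t\ge0=X_0$. Thus $X_t\le\beta_{\max}T+W_{[m]_t}$ for $t\le T$, with $[m]_T\le DT$. The reflection principle gives the bound $\mathrm{erfc}\sqrt{\chi/2}$.

This number is $P=\Pr[|n|\ge z]$ for a standard normal variable $n$ and $z=\sqrt\chi>0$. The inequality $P<e^{-z^2/2}$ is standard. Let $\varphi$ denote the normal density. Integration by parts and Mills' inequality $2\varphi(z)\ge zP$ give

$$1>\mathbb E\big[n^2;|n|\ge z\big]=2z\varphi(z)+P\ge(1+z^2)P,$$

so $P<1/(1+\chi)$ as well.

## Appendix D: Derivation of the limits on mean length and time

Let $g$ be concave, non-decreasing and continuously differentiable on $[0,1]$. Summing the tangent-line inequality over a partition of $[0,t]$ and refining it gives $g(X_t)\le g(X_0)+\int_0^tg'(X_{s-})\,dX_s$. The integral against $m$ has zero mean at bounded stopping times. Using Eq. (8), followed by bounded and monotone convergence, we obtain

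$$\mathbb Eg(X_\tau)\le g(X_0)+\mathbb E\int_0^\tau g'(X)\Big[2v\sqrt{X(1-X)}+\kappa(1-X)\Big]dt.\tag{D1}$$

For Eq. (18), we may assume $\mathbb Ea_\tau<\infty$. Take $y>X_0+\mathbb Ea_\tau$. Let $g$ equal $G$ above $y$, and the tangent to $G$ at $y$ below it. Since $G$ is concave,

$$g\ge G,\qquad g'\le G'(y),\qquad 2\sqrt{x(1-x)}\,g'(x)\le1.$$

Equation (D1) then gives

$$\mathbb EG(X_\tau)\le\mathbb E\ell_\tau+g(X_0)+G'(y)\,\mathbb Ea_\tau=\mathbb E\ell_\tau+g(X_0+\mathbb Ea_\tau)\le\mathbb E\ell_\tau+G(y).$$

Letting $y$ decrease to $X_0+\mathbb Ea_\tau$ proves Eq. (18).

For Eq. (21), we may assume that $\tau_\Theta$ is almost surely finite. Take $g(x)=\int_0^xdx'/[b^*(x')+\epsilon]$. The integrand in Eq. (D1) is at most $1$, so $g(h)\le\mathbb E\tau_\Theta$. Now let $\epsilon\to0$.

For Eq. (20), put $\mu(t)=\mathbb EX_{\min(t,\tau_\Theta)}$. Since $b$ is non-negative and concave, for almost every $t$,

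$$\dot\mu=\mathbb E[\beta_t;\,t<\tau_\Theta]\le\mathbb E\,b\big(X_{\min(t,\tau_\Theta)}\big)\le b(\mu).$$

Hence $\int_0^{\mu(T)}dx/[b(x)+\epsilon]\le T$ for every $\epsilon>0$, while $\mu(T)\ge ph$. The closed form follows by substituting $x=\sin^2\theta$.

## Appendix E: Protocols attaining the limits

### 1. Arbitrary distributions of states

A reset to a state $\omega$ at rate $r$ has the generator $r(\omega\,\mathrm{Tr}\rho-\rho)$, which is of the form (1). Let $\bar\rho$ be the mean of $\nu$. Suppose that $\rho_\sigma$ and $\bar\rho$ are invertible, with $d=\mathcal B(\rho_\sigma,\bar\rho)\le\lambda$.

First apply an unobserved reset to $\sigma$ at unit rate for a time $A$. This prepares $\rho_\sigma$ with activity $A$ and zero length.

Next, if $d>0$, follow the Bures geodesic to $\bar\rho$. Let $E>0$ solve $E\rho_\sigma E=\bar\rho$, so that $\mathrm{Tr}(E\rho_\sigma)=\cos d$. For $0\le s\le d$ set

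$$\rho(s)=E_s\rho_\sigma E_s,\qquad E_s=\frac{\sin(d-s)\,\mathbb I+\sin(s)\,E}{\sin d}.$$

This is a path of invertible states with SLD $2\dot E_sE_s^{-1}$, and $f=4\,\mathrm{Tr}(\rho_\sigma\dot E_s^2)=4$. It is generated by unobserved resets to $\rho(s)+\dot\rho(s)/r$, which is a state for large $r$. With $\kappa=0$ in Eq. (4), its length is $d$.

Finally, apply recorded resets at unit rate, with the target drawn from $\nu$ and also recorded. Stop at the first one. Until then the state remains $\bar\rho$ and the drift vanishes, so neither budget is used. The final state has law $\nu$.

In the singular case, replace $\rho_\sigma$ and $\nu$ by mixtures that give weight $1-e^{-\epsilon}$ to the maximally mixed state. Both endpoints become invertible, and their Bures angle does not increase. The first step now has activity $A+\epsilon$.

### 2. Qubit operations

Take $O=|1\rangle\langle1|$ and diagonal states. Diagonal jump operators produce no drift on such states, so they add neither length nor activity. We use three operations.

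*Pump.* Apply an unobserved $L=\sqrt r\,|1\rangle\langle0|$, with $r=\kappa+2v\tan\theta$ programmed along the desired path $\theta(t)$. This realizes Eq. (4) with $\sigma=O$ and $S=2v\,\mathrm{diag}(-\tan\theta,\cot\theta)$. It gives equality in Eq. (8) and no noise.

*Readout.* Homodyne detection of $L=\sqrt k\,O$ gives $dX=2\sqrt k\,X(1-X)\,dW$. Equation (9) is an equality with $\dot q=kX(1-X)$. The martingale $X$ converges to $0$ or $1$, so from $x<h<1$ it reaches $h$ with probability $x/h$. For $h=1$, counting the same channel gives $X=1$ with probability $x$.

*Hold.* At $X=x\in(0,h)$, run the pump with drift $\beta$ and count the channel

$$L=\sqrt\gamma\ \mathrm{diag}\Big(\sqrt{\tfrac{1-h}{1-x}},\sqrt{\tfrac hx}\Big),\qquad\gamma=\frac\beta{h-x}.$$

A click occurs at rate $\gamma$ and sends $X$ to $h$. Before the click, $\dot X=\beta-\gamma(h-x)=0$. The mean duration is $(h-x)/\beta$.

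### 3. Equality cases

For Eqs. (12) and (14), pump with $v=0$ until $a=A$, and then with $\kappa=0$ until $\ell=\lambda$. This gives $X=\sin^2\vartheta$, and the readout attains Eq. (12). On the clock $q$, the readout obeys the Wright–Fisher equation until absorption. It therefore also attains $P_\Theta(\vartheta,Q)$, for all $Q$ at once.

For Eq. (18), start from $|0\rangle$ and apply one recorded reset, at unit rate, to the state with $X=x_1\le h$. Before the reset, $v=0$ and $\kappa=x_1$, so $\mathbb Ea=x_1$. Use $\kappa=0$ afterwards.

If $x_1\le\frac12$, pump up to $\min(h,\frac12)$, and hold at $\frac12$ when $h>\frac12$. If $x_1>\frac12$, read out until $X\in\{\frac12,h\}$, and hold when $X=\frac12$. A hold at $\frac12$ has $\beta=v$ and mean length $h-\frac12$. In both cases the total mean length is $G(h)-G(x_1)$.

For Eq. (20), pump with $v=\Omega$ and $\kappa=\Gamma$ until $X$ slightly exceeds $ph$. A readout with large $k$ then reaches $h$ with probability at least $p$ in an arbitrarily short time.

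For Eq. (21), let $x_*$ maximize $b$. Pump at the same rates up to $\min(h,x_*)$, and hold at $x_*$ when $h>x_*$. The mean duration is $\int_0^hdx/b^*(x)$.
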